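\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Dom}{Dom}

\numberwithin{equation}{section}
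\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Lagrangians, duality, and noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes' Dolbeault cycle is the co-unit of a Poincar\'e self-duality for the irrational rotation algebra. Duwenig and Emerson found a spectral cycle for the unit by twisting a projective module $\cL_g$, for $g$ upper triangular, by a Dirac--Schr\"odinger operator. They asked whether such twists exist for the whole modular group. We show that they exist for all of $\GL_2(\Z)$, and that the expected formula for the dual of $[\cL_g]$ holds after inserting a sign, which cannot be removed. This is derived from a theory valid for all noncommutative tori in all dimensions. To each Lagrangian sublattice we attach a spectral cycle, which is a Heisenberg module precisely in the transverse case, and we represent its dual by a Dirac--Schr\"odinger operator. The dual is invertible if and only if the Lagrangian is the graph of an element of $\Orth(n,n;\Z)$, and the graph of the identity gives the unit. We also construct spectral units and co-units for twisted crossed products by isometric $\Z^n$-actions on closed spin$^c$-manifolds.
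\end{abstract}

\maketitle

\section{Introduction}

Let $\Theta$ be a real alternating form on the lattice $\Lambda=\Z^n$, and write $\e(t)=e^{2\pi i t}$. The noncommutative torus $A_\Theta$ is the universal C*-algebra generated by unitaries $U_m$, $m\in\Lambda$, with
\[
U_mU_k=\e\bigl(\tfrac12\Theta(m,k)\bigr)\,U_{m+k}.
\]
Its opposite algebra is $A_\Theta^o:=A_{-\Theta}$. For $\Theta=0$ we get $C(\T^n)$. For $n=2$ we get the rotation algebra $A_\theta$, which is isomorphic to its opposite.

A duality of dimension $n$ between C*-algebras $A$ and $B$ consists of a \emph{co-unit} $\Delta\in\KK_n(A\otimes B,\C)$ and a \emph{unit} $\hD\in\KK_n(\C,B\otimes A)$ satisfying the zig-zag equations of \S\ref{sec:PD}. The co-unit gives isomorphisms
\[
\Delta\cup{}\colon \K_*(B\otimes A')\to\KK_{*+n}(A,A'),
\]
and it sends the unit to $1_A$. For a closed spin$^c$-manifold, the two classes are represented by the Dirac operator and by the Thom class of the diagonal. Connes \cite{Connes} showed that the Dolbeault operator gives a co-unit $\Delta_\theta$ for $A_\theta$. For noncommutative tori, the existence of some duality follows from the Universal Coefficient Theorem. The problem is to find cycles.

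Duwenig and Emerson \cite{DE} solved this problem for $A_\theta$. Suppose that $g=\mat{a&b\\c&d}\in\GL_2(\Z)$ satisfies
\[
\mu(g):=a\theta+b-\theta(c\theta+d)\neq0.
\]
Then the Kronecker foliations of slopes $\theta$ and $g(\theta)$ are transverse, and they obtain from this pair a finitely generated projective module $\cL_g$ over $A_\theta\otimes A_\theta$. For $g=\mat{1&b\\0&1}$ with $b>0$, they prove that $\Delta_\theta\cup[\cL_g]$ is an invertible class $\tau_b$, the \emph{$b$-twist}, represented by Dirac--Schr\"odinger operators. Their main theorem states that $(1\otimes\tau_{-b})_*[\cL_g]$ is the unit. In \cite[\S4]{DE} they suggest that $\Delta_\theta\cup[\cL_g]$ should define a representation of the whole modular group, and they leave open whether there are Dirac--Schr\"odinger cycles for it.

Several other dualities are related to this one. Butler, Emerson and Schulz \cite{BES} construct a co-unit for the pair $A_\theta$, $A_{1/\theta}$ from the harmonic oscillator. Rennie, Robertson and Sims \cite{RRS} prove self-duality for the crossed product of a closed spin$^c$-manifold by one isometry. In \cite{EEK,NP}, group C*-algebras are shown to be dual to crossed products by proper actions. Deeley, Goffeng and Lorenzo \cite{DGL} represent K-homology classes of crossed products by Dirac operators with potentials.

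Our aim is to answer the question of Duwenig and Emerson and to remove the restrictions on the dimension, on the matrix, and on transversality. There are two ingredients.

The first is a spectral cycle, with class $[L]\in\K_*(A_\Theta)$, attached to each Lagrangian sublattice $L$ of $W=\Lambda^*\oplus\Lambda$. When $L$ is transverse to the graph of $\Theta$, this cycle reduces to one of Rieffel's Heisenberg modules \cite{Rieffel}. That the classes of Heisenberg modules are pure spinors, and that $\mathrm{SO}(n,n;\Z)$ governs Morita equivalences, is known from work of Rieffel, Schwarz and Astashkevich \cite{RS,Schwarz,AS}. For related Fourier--Mukai transforms see \cite{EH} and, in the holomorphic setting, \cite{AB}. We need the non-transverse case too, because the unit is of that type.

The second ingredient is a Dirac--Schr\"odinger operator that represents the dual of $[L]$, for each Lagrangian $L\subset W\oplus W$. An element $\bg=\mat{a&b\\c&d}$ of the orthogonal group $\Orth(n,n;\Z)$ of $W$ has a graph $L_\bg$, which is such a Lagrangian. Given two forms $\Theta$ and $\Theta'$, put
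\[
\mu(\bg)=a\Theta+b-\Theta'(c\Theta+d)\in M_n(\R).
\]
Let $\Delta_\Theta\in\KK_n(A_\Theta\otimes A_\Theta^o,\C)$ be the class of the Dirac operator. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge1$, and let $\Theta,\Theta'$ be any real alternating forms on $\Z^n$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The classes $\Delta_\Theta$ and $\hD_\Theta:=[L_{\mathbf 1}]\in\K_n(A_\Theta^o\otimes A_\Theta)$, suitably oriented, are the co-unit and unit of a duality.
\item For every $\bg\in\Orth(n,n;\Z)$, the class $\tau_\bg:=\Delta_\Theta\cup[L_\bg]\in\KK_*(A_\Theta,A_{\Theta'})$ is represented by a Dirac--Schr\"odinger operator and is invertible. It acts on $\K$-theory by a spinor lift of $\bg$. Moreover,
\[
\tau_{\bg\bh}=\pm\tau_\bg\circ\tau_\bh
\qquad\text{and}\qquad
\hD_\Theta=\pm(1\otimes\tau_{\bg^{-1}})_*[L_\bg].
\]
\item One of $\pm[L_\bg]$ is the class of a finitely generated projective module if and only if $\mu(\bg)$ is invertible. It is then the class of a Heisenberg module of trace $|\det\mu(\bg)|^{1/2}$.
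\item If $L\subset W\oplus W$ is a Lagrangian and $\Delta_\Theta\cup[L]$ is invertible, then $L=L_\bg$ for some $\bg\in\Orth(n,n;\Z)$.
\end{enumerate}
\end{theorem}

In dimension two we identify the modules of \cite{DE} and determine the signs.

\begin{theorem}\label{thm:modular}
Let $\theta$ be irrational. The $b$-twists extend to an injective homomorphism $g\mapsto\tau_g$ from $\GL_2(\Z)$ to the invertibles of $\KK_0(A_\theta,A_\theta)$. Every $\tau_g$ is represented by a Dirac--Schr\"odinger operator. Whenever $\mu(g)\neq0$,
\[
\Delta_\theta\cup[\cL_g]=\sgn\mu(g)\cdot\tau_g
\qquad\text{and}\qquad
\hD_\theta=\sgn\mu(g)\cdot(1\otimes\tau_{g^{-1}})_*[\cL_g].
\]
\end{theorem}

The main theorem of \cite{DE} is the case $g=\mat{1&b\\0&1}$, $b>0$. Finally, the construction of the unit extends beyond tori.

\begin{theorem}\label{thm:crossed}
Let $\Z^n$ act on a closed spin$^c$-manifold $M$ through a compact Lie group of automorphisms of the spin$^c$-structure. For every $\Theta$, the twisted crossed products $C(M)\rtimes_\Theta\Z^n$ and $C(M)\rtimes_{-\Theta}\Z^n$ are dual in dimension $n+\dim M$. The co-unit and unit are represented by the spectral cycles \eqref{eq:crossed-counit} and \eqref{eq:crossed-unit}.
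\end{theorem}

\section{Preliminaries}

We write Kasparov products from left to right as $x\cdot y$, and put $f_*x=x\cdot f$ and $f'\circ f=f\cdot f'$. Thus $(1\otimes f)_*(x\times y)=x\times f_*y$ for external products of $\K$-theory classes. Inner products are linear in the second variable.

\subsection{K-theory of noncommutative tori}

Let $\Lambda$ be any lattice of finite rank. The faithful trace on $A_\Theta$ is given by $\tr U_m=\delta_{m,0}$. We use the following results of Elliott \cite{Elliott}. The algebras $A_{t\Theta}$, $t\in[0,1]$, form a continuous field, and all evaluation maps from its section algebra are isomorphisms on $\K$-theory. This gives an identification
\begin{equation}\label{eq:elliott}
\K_*(A_\Theta)\cong\K_*(C^*(\Lambda))=\ext\Lambda,
\end{equation}
under which external products become wedge products. With a suitable normalization of Bott periodicity, the trace of $x\in\K_0(A_\Theta)$ is $\langle\exp\Theta,x\rangle$, where
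\[
\langle\exp\Theta,\,m_1\wedge\dots\wedge m_{2k}\rangle=\Pf\bigl(\Theta(m_i,m_j)\bigr).
\]
As iterated crossed products by $\Z$, these algebras satisfy the Universal Coefficient Theorem \cite{RoS}. Since their $\K$-groups are free,
\begin{equation}\label{eq:UCT}
\KK_*(A_\Theta,A_{\Theta'})=\mathrm{Hom}\bigl(\K_*(A_\Theta),\K_*(A_{\Theta'})\bigr).
\end{equation}

\subsection{Unbounded cycles}

For a Euclidean space $F$, let $\Cl(F)$ be the complex Clifford algebra, with odd self-adjoint generators satisfying $\gamma(f)^2=|f|^2$. We regard it as a Hilbert module over itself, with $\gamma(f)$ acting on the left. Once $F$ is oriented, a cycle for $\KK(A,B\otimes\Cl(F))$ defines a class in $\KK_{\dim F}(A,B)$. Reversing the orientation changes the sign of the class. (An orientation of the zero space is a sign.) Up to sign, products of classes are computed using $\Cl(F)\hat\otimes\Cl(F')=\Cl(F\oplus F')$.

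The basic example is the \emph{Bott--Dirac operator} $\sum_{j=1}^k(-i\gamma_j\partial_j+\lambda\gamma_{k+j}y_j)$ on $L^2(\R^k)\otimes\Cl(\R^{2k})$, where $\lambda\in\R^\times$. It has discrete spectrum, and its kernel is a Gaussian tensored with a minimal right ideal of $\Cl(\R^{2k})$. Its class is therefore $\pm1$.

\begin{lemma}\label{lem:elliptic}
Let $D$ be a formally self-adjoint operator of Dirac type on a smooth bundle of finitely generated projective Hilbert $B$-modules over a complete Riemannian manifold. Suppose that $D^2\ge h$ on compactly supported smooth sections, where $h$ is a proper function that is bounded below. Then the closure of $D$ is self-adjoint and regular, and has compact resolvent.
\end{lemma}

\begin{proof}
Elliptic theory over C*-algebras \cite{MF,Ebert} shows that the closure is self-adjoint and regular, and that $\phi(D\pm i)^{-1}$ is compact for compactly supported functions $\phi$. Choose $C\ge1$ with $h+C\ge0$. If $0\le\phi\le1$ and $h+C\ge r$ on the support of $1-\phi$, then the hypothesis gives $\|(1-\phi)(D\pm i)^{-1}\|^2\le C/r$. Now let $r\to\infty$.
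\end{proof}

We also use Kucerovsky's criterion \cite[Theorem 13]{Kucerovsky}. An unbounded cycle $(E_1\otimes_BE_2,D)$ represents the product of $(E_1,D_1)$ and $(E_2,D_2)$ if the following hold, where $T_\xi\eta=\xi\otimes\eta$.
\begin{enumerate}[label=(K\arabic*)]
\item For homogeneous $\xi$ spanning a dense subspace of $E_1$, the operator $DT_\xi-(-1)^{|\xi|}T_\xi D_2$ is defined on a core for $D_2$ and has an adjointable extension.
\item $\Dom D\subset\Dom(D_1\otimes1)$, and the form $\langle(D_1\otimes1)\zeta,D\zeta\rangle+\langle D\zeta,(D_1\otimes1)\zeta\rangle$ is bounded below on $\Dom D$.
\end{enumerate}

\subsection{Poincar\'e duality}\label{sec:PD}

For $\Delta\in\KK_n(A\otimes B,\C)$ and $x\in\K_*(B\otimes A')$, put
\[
\Delta\cup x=(1_A\otimes x)\cdot(\Delta\otimes1_{A'}).
\]
The \emph{zig-zag equations} are
\[
\Delta\cup\hD=1_A,\qquad(\hD\otimes1_B)\cdot(1_B\otimes\Delta)=\pm1_B.
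\]
For odd $n$, the sign depends on conventions. For even $n$ it must be $+$, because the first equation makes the second product an idempotent. For homogeneous $f\in\KK_*(A',A'')$ we have
\begin{equation}\label{eq:natural}
\Delta\cup(1\otimes f)_*x=\pm(\Delta\cup x)\cdot f,
\end{equation}
with sign $+$ when $f$ is even.

\begin{definition}
Give $\Lambda_\R=\R^n$ its standard metric and orientation. Let $A_\Theta$ and $A_\Theta^o$ act on $\ell^2(\Lambda)=L^2(A_\Theta,\tr)$ by left and right multiplication. The class $\Delta_\Theta$ is that of the module $\ell^2(\Lambda)\otimes\Cl(\Lambda_\R)$ with the operator
\[
D_\Delta(U_k\otimes z)=2\pi\,U_k\otimes\gamma(k)z.
\]
\end{definition}

\section{Lagrangians and transversality}\label{sec:lag}

In this section $\Lambda$ is any lattice of finite rank, with a real alternating form $\Theta$. We write $\Theta m$ for the covector $\Theta(\cdot,m)$.

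Equip $W=\Lambda^*\oplus\Lambda$ with the quadratic form $Q(\alpha,m)=\alpha(m)$. It acts on $\ext\Lambda$ by contraction and wedge product:
\[
\rho(\alpha,m)x=\iota_\alpha x+m\wedge x,\qquad\rho(w)^2=Q(w).
\]
The operators $\rho(w)$ generate the full ring $\mathrm{End}_\Z(\ext\Lambda)$.

A \emph{Lagrangian} is a maximal subgroup $L\subset W$ on which $Q$ vanishes. By linear algebra over $\Q$, Lagrangians correspond bijectively to pairs $(P,\omega)$, where $P$ is a direct summand of $\Lambda$ and $\omega$ is a rational alternating form on $P$. The correspondence is
\[
L=\{(\alpha,m)\in\Lambda^*\oplus P:\ \alpha|_P=\omega(\cdot,m)\}.
\]
Choose a basis of $P$ consisting of pairs $e_j,f_j$ and, if the rank is odd, one more vector $z$, such that $\omega(e_j,f_j)=s_j/q_j$ in lowest terms and all other pairings vanish. Put
\[
q=\prod_jq_j,\qquad x_L=\bigwedge_j\,(q_j\,e_j\wedge f_j-s_j)\wedge z,\qquad\beta=\Theta|_P-\omega,
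\]
omitting $z$ if the rank is even. We call $L$ \emph{transverse} to $\Theta$ if the map
\[
\varphi\colon L_\R\to\Lambda_\R^*,\qquad\varphi(\alpha,m)=\alpha-\Theta m,
\]
is invertible, that is, if $L_\R$ is transverse to the graph of $\Theta$. Determinants and Pfaffians are taken in lattice bases.

\begin{lemma}\label{lem:spinor}
The vector $x_L$ is not divisible by any prime, and $L=\{w\in W:\rho(w)x_L=0\}$. Moreover, $|\det\varphi|=q^2|\det\beta|$. If $P$ has even rank, then $\langle\exp\Theta,x_L\rangle=\pm q\Pf\beta$, with a sign independent of $\Theta$.
\end{lemma}

\begin{proof}
The vector $x_L$ is a tensor product of indivisible vectors, and $\ext P$ is a direct summand of $\ext\Lambda$. This proves the first claim.

Extend the chosen basis to a basis of $\Lambda$. The space $L_\Q$ is spanned by the annihilator $P^\perp\subset\Lambda^*$ and the vectors $(0,z)$, $(-s_jf_j^*,q_je_j)$ and $(s_je_j^*,q_jf_j)$. Each of these kills $x_L$. The annihilator of $x_L$ is isotropic because $\rho(w)^2=Q(w)$, so it equals $L$ by maximality.

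The map $\varphi$ is the identity on $P^\perp$. The quotient $L/P^\perp$ is the subgroup of $P$ spanned by $z$ and the $q_je_j$, $q_jf_j$, which has index $q^2$. On it, $\varphi$ induces the map $-\beta$ to $P^*_\R$. This gives the determinant. The last claim is the expansion of $\Pf(\Theta|_P-\omega)$ for block diagonal $\omega$.
\end{proof}

We now construct the cycle. Let $R$ be an irreducible right Hilbert space representation of the rational noncommutative torus of $(P,\omega)$, written $r\mapsto r\cdot p$. It has dimension $q$ and is unique up to a character of $P$. For $\xi\in C_c^\infty(P_\R,R)$, $p\in P$ and $f\in P_\R$, define
\[
(\xi U_p)(y)=\e\bigl(\tfrac12\beta(y,p)\bigr)\,\xi(y-p)\cdot p,
\qquad
(\nabla_f\xi)(y)=\partial_f\xi(y)-\pi i\beta(f,y)\,\xi(y).
\]
Since $\beta+\omega=\Theta|_P$, the first formula defines a right action of $\C[P]:=\mathrm{span}\{U_p\}\subset A_\Theta$. The operators $\nabla_f$ commute with this action and satisfy $[\nabla_f,\nabla_{f'}]=2\pi i\beta(f,f')$. Put
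\[
C_L=C_c^\infty(P_\R,R)\otimes_{\C[P]}\C[\Lambda],\qquad Y=P_\R+\Lambda\subset\Lambda_\R.
\]
The closed subgroup $Y$ is a disjoint union of translates of $P_\R$. A choice of complement to $P$ identifies $C_L$ with $C_c^\infty(Y,R)$. Then $(\xi U_m)(y+m)=u_m(y)\xi(y)$ for smooth unitary-valued functions $u_m$.

Let $(\xi,\eta)$ denote the $L^2$ inner product. For a subgroup $\Gamma\subset\Lambda$, set
\begin{equation}\label{eq:inner}
\langle\xi,\eta\rangle_\Gamma=\sum_{m\in\Gamma}(\xi U_m,\eta)\,U_m\in A_{\Theta|\Gamma}.
\end{equation}
The function $\hat\xi(y)=\sum_{m\in\Gamma}(\xi U_m^*)(y)\otimes U_m$ satisfies $\hat\xi(y+m)=(u_m(y)\otimes U_m^*)\hat\xi(y)$ for $m\in\Gamma$. Hence $\xi\mapsto\hat\xi$ identifies the completion of $C_L$ for \eqref{eq:inner} with the $L^2$-sections of a smooth bundle over $Y/\Gamma$ with fibre $R\otimes A_{\Theta|\Gamma}$. The operators $\nabla_f$ define a unitary connection on this bundle.

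\begin{definition}
Choose a metric on $P_\R$ and an oriented orthonormal basis $(b_j)$. Let $E_L$ be the completion of $C_L\otimes\Cl(P_\R)$ for $\langle\cdot,\cdot\rangle_\Lambda$, and let
\[
D_L=-i\sum_j\gamma(b_j)\nabla_{b_j}.
\]
Since $Y/\Lambda=P_\R/P$ is compact, $(E_L,D_L)$ is an unbounded cycle by Lemma~\ref{lem:elliptic}. We denote its class by $[L]\in\K_*(A_\Theta)$.
\end{definition}

By homotopy, $[L]$ does not depend on the metric.

If $L$ is transverse to $\Theta$, then $\beta$ is symplectic, say of rank $2k$. In the definition of $C_L$ we may then replace $C_c^\infty(P_\R)$ by the Schwartz space $\mathcal S(\R^k)$, which carries the irreducible $\beta$-projective Schr\"odinger representation of $P_\R$. The completion of
\[
(\mathcal S(\R^k)\otimes R)\otimes_{\C[P]}\C[\Lambda]
\]
for \eqref{eq:inner} with $\Gamma=\Lambda$ is the \emph{Heisenberg module} $\cH_L$ of \cite{Rieffel}. If $\Lambda=P$ has rank two, with $\Theta(e_1,f_1)=\theta$, this is the familiar module $\mathcal S(\R\times\Z/q)$ of trace $|q\theta-s_1|$.

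\begin{proposition}\label{prop:class}
Under \eqref{eq:elliott}, we have $[L]=\pm x_L$. One of $\pm[L]$ is the class of a finitely generated projective module if and only if $L$ is transverse to $\Theta$. In that case $[L]=\pm[\cH_L]$, and $\cH_L$ has trace $|\det\varphi|^{1/2}$.
\end{proposition}

\begin{proof}
Suppose first that $L$ is transverse, and make a symplectic basis of $P_\R$ orthonormal. The Wigner transform $L^2(P_\R)\cong L^2(\R^k)\otimes L^2(\R^k)$ is an isomorphism on Schwartz spaces. It turns the $\nabla_f$ into position and momentum operators on the first factor. It turns the operators $\xi\mapsto\e(\frac12\beta(\cdot,p))\xi(\cdot-p)$ into the Schr\"odinger representation on the second factor. So $D_L$ becomes the Bott--Dirac operator on the first factor.

Because the trace is faithful, $D_L$ has the same spectrum on $E_L$ as on the $L^2$-completion. Thus $0$ is an isolated point of the spectrum, and $[L]$ is the class of $\ker D_L$. The inner product \eqref{eq:inner} is continuous on Schwartz functions, and the kernel projection preserves them. Hence $\ker D_L$ is $\cH_L$ tensored with a minimal right ideal of $\Cl(P_\R)$. This gives $[L]=\pm[\cH_L]$.

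Now let $L$ be arbitrary. Replacing $\Theta$ by $t\Theta$, with $R$ fixed, gives a Dirac operator over $P_\R/P$ with coefficients in the section algebra of the field $(A_{t\Theta})$. So the image of $[L]$ in $\ext\Lambda$ is independent of $\Theta$, and we may compute it at $\Theta=0$. There $\beta$ is block diagonal and $R$ is a tensor product. If the blocks are chosen orthogonal, the cycle is the external product of the cycles of the blocks, pushed forward from $P$ to $\Lambda$.

The block $\Z z$ gives the family of operators $-i\,d/dy$ on the circle, twisted by the characters of $\Z$. Its spectral flow is $\pm1$, so its class is $\pm z$. A block of rank two gives a class $a+b\,e_j\wedge f_j$. By the transverse case, $|a+b\theta|=|q_j\theta-s_j|$ for all $\theta\neq s_j/q_j$, so this class is $\pm(q_je_j\wedge f_j-s_j)$. Therefore $[L]=\pm x_L$.

The trace formula now follows from Lemma~\ref{lem:spinor}. If $L$ is not transverse, the nonzero class $x_L$ is either odd or of trace zero. Since the trace is faithful, neither $x_L$ nor $-x_L$ is then the class of a projective module.
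\end{proof}

\section{The $\bg$-twist}\label{sec:twist}

Let $\Lambda=\Z^n$ again, and write $A=A_\Theta$ and $A'=A_{\Theta'}$. We apply Section~\ref{sec:lag} to the lattice $\Lambda\oplus\Lambda$ with the form $(-\Theta)\oplus\Theta'$, whose algebra is $A^o\otimes A'$. Fix a Lagrangian $L\subset W\oplus W$, and write points of $Y\subset\Lambda_\R\oplus\Lambda_\R$ as $y=(y_1,y_2)$.

Let $X_L$ be the completion of $C_L\otimes\Cl(P_\R\oplus\Lambda_\R)$ for the $A'$-valued inner product $\langle\cdot,\cdot\rangle_{0\oplus\Lambda}$. The formula
\[
U_m\cdot\xi=\xi\,U_{(m,0)}
\]
defines a representation of $A$ on $X_L$. Let $M$ be multiplication by the potential $2\pi\gamma(y_1)$, where $y_1$ lies in the summand $\Lambda_\R$ of $P_\R\oplus\Lambda_\R$. The \emph{Dirac--Schr\"odinger operator} of $L$ is
\begin{equation}\label{eq:DS}
\cD_L=D_L+M=-i\sum_j\gamma(b_j)\nabla_{b_j}+2\pi\gamma(y_1).
\end{equation}

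\begin{theorem}\label{thm:product}
The pair $(X_L,\cD_L)$ is an unbounded cycle. For a suitable orientation, it represents $\Delta_\Theta\cup[L]\in\KK_*(A,A')$.
\end{theorem}

\begin{proof}
The potential is invariant under $0\oplus\Lambda$. So $\cD_L$ is an operator of Dirac type on a bundle over the complete flat manifold $Y/(0\oplus\Lambda)$. This manifold is closed in $\Lambda_\R\times(\Lambda_\R/\Lambda)$, so $|y_1|$ is a proper function on it.

The Clifford generators in $D_L$ anticommute with those in $M$, and $M$ is linear in $y$. Therefore $S:=D_LM+MD_L$ is a constant element of the Clifford algebra, and
\begin{equation}\label{eq:square}
\cD_L^2=D_L^2+4\pi^2|y_1|^2+S.
\end{equation}
By Lemma~\ref{lem:elliptic}, $\cD_L$ is self-adjoint and regular with compact resolvent. Furthermore, $U_m$ commutes with $D_L$ and translates by $(m,0)$, so
\begin{equation}\label{eq:comm}
[\cD_L,U_m]=2\pi\gamma(m)U_m
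\end{equation}
is bounded. Thus we have a cycle.

Suppressing Clifford factors, the module of the product is
\[
(A\otimes E_L)\otimes_{A\otimes A^o\otimes A'}(\ell^2(\Lambda)\otimes A').
\]
The vector $U_0\in\ell^2(\Lambda)$ is cyclic for $A^o$ and implements the trace. Hence the vectors $(1\otimes\xi)\otimes(U_0\otimes1)$ span a dense subspace, and their inner products are
\[
(\tr\otimes\mathrm{id})\langle\xi,\eta\rangle_{\Lambda\oplus\Lambda}=\langle\xi,\eta\rangle_{0\oplus\Lambda}.
\]
This identifies the module with $X_L$, in such a way that
\[
T_{1\otimes\xi}(U_k\otimes a')=\xi\,U_{(k,0)}\,a'.
\]
Left and right multiplication by $U_m$ agree on $U_0$, so the left action of $A$ is the one defined above.

By \eqref{eq:comm}, for homogeneous $\xi\in C_L\otimes\Cl(P_\R)$ the operator $\cD_LT_{1\otimes\xi}-(-1)^{|\xi|}T_{1\otimes\xi}D_\Delta$ sends $U_k\otimes a'$ to $(\cD_L\xi)U_{(k,0)}a'$. It is thus a finite sum of creation operators composed with constant Clifford multiplications, and so it is adjointable. The same conclusion holds for $T_{U_m\otimes\xi}=T_{1\otimes\xi}U_m$, because $[D_\Delta,U_m]$ is bounded. This proves (K1).

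Finally, \eqref{eq:square} gives $D_L^2\le\cD_L^2+\|S\|$ on the core $C_L\otimes\Cl(P_\R\oplus\Lambda_\R)$, and hence $\Dom\cD_L\subset\Dom D_L$. On the same core, $D_L\cD_L+\cD_LD_L=2D_L^2+S\ge-\|S\|$. This proves (K2).
\end{proof}

Let $\Orth(n,n;\Z)$ be the automorphism group of $(W,Q)$. We write its elements in block form, $\bg(\alpha,m)=(a\alpha+bm,\,c\alpha+dm)$. For $w=(\alpha,m)$ put $\bar w=(\alpha,-m)$, so that $Q(\bar w)=-Q(w)$.

\begin{definition}
The \emph{graph} of $\bg\in\Orth(n,n;\Z)$ is the Lagrangian
\[
L_\bg=\{(\bar w,\bg w):w\in W\}.
\]
The \emph{$\bg$-twist} is the class $\tau_\bg=\Delta_\Theta\cup[L_\bg]$ of the cycle $(X_{L_\bg},\cD_{L_\bg})$. It is determined by $\bg$ up to sign. A \emph{spinor lift} of $\bg$ is an automorphism $T$ of $\ext\Lambda$ with $T\rho(w)=\rho(\bg w)T$ for all $w\in W$.
\end{definition}

\section{Poincar\'e duality calculation}

We begin with the identity element $\mathbf 1\in\Orth(n,n;\Z)$.

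\begin{proposition}\label{prop:zigzag}
If $\Theta'=\Theta$, then $\tau_{\mathbf 1}=\pm1_A$.
\end{proposition}

\begin{proof}
For $L_{\mathbf 1}$ we have $P=\{(m,-m)\}$ and $\omega=0$, and we may take $R=\C$ with the trivial action. The form $(-\Theta)\oplus\Theta$ vanishes on $P$, so $\beta=0$. Parametrize $P_\R$ by $y_1\in\R^n$, and use $0\oplus\Lambda$ as a complement to $P$. Then
\[
X_{L_{\mathbf 1}}=L^2(\R^n)\otimes A\otimes\Cl(\R^{2n}),
\]
and \eqref{eq:DS} is the Bott--Dirac operator tensored with the identity of $A$.

Since $U_{(m,0)}=U_{(m,-m)}U_{(0,m)}$, the element $U_m$ acts as $\lambda_m\otimes U_m$, where $\lambda_m$ is translation by $m$. The representations $U_m\mapsto\lambda_{tm}\otimes U_m$, $t\in[0,1]$, are $*$-strongly continuous in $t$. So are their commutators with the operator, which equal $2\pi\gamma(tm)(\lambda_{tm}\otimes U_m)$. They therefore define a homotopy of cycles. At $t=0$ we get the external product of $1_A$ with the Bott--Dirac class $\pm1$.
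\end{proof}

We orient $L_{\mathbf 1}$ so that $\tau_{\mathbf 1}=1_A$, and put $\hD_\Theta=[L_{\mathbf 1}]$. Its cycle is induced from $(C_c^\infty(\R^n),-i\sum\gamma_j\partial_j)$ along the homomorphism
\[
C^*(\Lambda)\to A^o\otimes A,\qquad U_m\mapsto U_m\otimes U_{-m}.
\]
After a Fourier transform, its operator is Clifford multiplication by the variable in $\R^n$. For $n=2$ this is the form of the operator found in \cite[\S6]{DE}.

Let $e_1,\dots,e_n$ be the standard basis of $\Lambda$. By Proposition~\ref{prop:class}, $\hD_\Theta=\pm\delta$, where
\[
\delta=\bigwedge_{j=1}^n(e_j,-e_j)=\sum_{I\subset\{1,\dots,n\}}\pm\,e_I\otimes e_{I^c}\ \in\ \ext\Lambda\otimes\ext\Lambda.
\]
Consequently, $T\mapsto(1\otimes T)\delta$ is a group isomorphism from $\mathrm{End}_\Z(\ext\Lambda)$ onto $\ext\Lambda\otimes\ext\Lambda$. Here and below, tensor products of operators carry no signs.

\begin{lemma}\label{lem:intertwine}
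Let $L\subset W\oplus W$ be a Lagrangian, and let $T$ be the map induced by $\Delta_\Theta\cup[L]$ on $\K$-theory. Then $x_L=\pm(1\otimes T)\delta$, and for $w,w'\in W$,
\[
(\bar w,w')\in L\iff T\rho(w)=\rho(w')T.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:UCT} and the preceding observation, $[L]=(1\otimes f)_*\hD_\Theta$ for a homogeneous $f\in\KK_*(A,A')$. Equation \eqref{eq:natural} gives $\Delta_\Theta\cup[L]=\pm f$. This proves the first claim.

Let $\Pi$ be the parity operator on $\ext\Lambda$. Then $\rho(\bar w,w')=\rho(\bar w)\otimes1+\Pi\otimes\rho(w')$. Since $(\bar w,w)\in L_{\mathbf 1}$, Lemma~\ref{lem:spinor} gives $(\rho(\bar w)\otimes1)\delta=-(\Pi\otimes\rho(w))\delta$. Therefore
\[
\rho(\bar w,w')\,(1\otimes T)\delta=\bigl(\Pi\otimes(\rho(w')T-T\rho(w))\bigr)\delta.
\]
The left side vanishes exactly when $(\bar w,w')\in L$, by Lemma~\ref{lem:spinor}. The right side vanishes exactly when $\rho(w')T=T\rho(w)$.
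\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The first zig-zag equation is Proposition~\ref{prop:zigzag}. Flipping tensor factors carries $\Delta_\Theta$ to $\Delta_{-\Theta}$ and preserves $L_{\mathbf 1}$. So the second equation follows from the first one for $-\Theta$.

(2) The cycle is given by Theorem~\ref{thm:product}. Let $T=(\tau_\bg)_*$. By Lemma~\ref{lem:intertwine}, $T\rho(w)=\rho(\bg w)T$ for all $w$. Fix a prime $\ell$. Since $x_{L_\bg}$ is not divisible by $\ell$, the reduction of $T$ modulo $\ell$ is nonzero. Its kernel is invariant under all $\rho(w)$, hence under all endomorphisms, and so it is zero. As this holds for every $\ell$, we get $\det T=\pm1$. Thus $T$ is a spinor lift of $\bg$, and $\tau_\bg$ is invertible by \eqref{eq:UCT}.

Two spinor lifts of the same element differ by a central unit of $\mathrm{End}_\Z(\ext\Lambda)$, that is, by a sign. This proves $\tau_{\bg\bh}=\pm\tau_\bg\circ\tau_\bh$ for all composable twists. Applying $1\otimes\tau_{\bg^{-1}}$ to $[L_\bg]=\pm(1\otimes\tau_\bg)_*\hD_\Theta$ gives the formula for the unit.

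(3) Parametrize $L_\bg$ by $w=(\alpha,m)$. The map $\varphi$ of Section~\ref{sec:lag} then has matrix
\[
\begin{bmatrix}1&-\Theta\\a-\Theta'c&b-\Theta'd\end{bmatrix},
\]
whose determinant is $\det\mu(\bg)$. Now apply Proposition~\ref{prop:class}.

(4) Suppose that $T=(\Delta_\Theta\cup[L])_*$ is invertible. For $(\bar w,w')\in L$ we have $\rho(w')=T\rho(w)T^{-1}$, so $w=0$ if and only if $w'=0$. As $L$ has rank $2n$, the space $L_\Q$ is the graph of a linear automorphism $\bg$ of $W_\Q$ with $\rho(\bg w)=T\rho(w)T^{-1}$. Squaring shows that $\bg$ preserves $Q$. An element $w\in W_\Q$ lies in $W$ exactly when $\rho(w)$ preserves $\ext\Lambda$, as one sees by applying $\rho(w)$ to $1$ and to the $e_j$. Hence $\bg W=W$, and $L=L_\bg$.
\end{proof}

\begin{remark}
We record three complements.
\begin{enumerate}[label=(\alph*)]
\item No choice of signs makes $\bg\mapsto\tau_\bg$ a homomorphism. Indeed, the central element $-\mathbf 1$ has the lift $\Pi$, which anticommutes with the lift $\rho(w)$ obtained from any $w$ with $Q(w)=1$.
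\item For all $\Theta,\Theta'$, some $\mu(\bg)$ is invertible, so the unit is always a twist of a projective module. For even $n$, take $\bg=\mat{1&kJ\\0&1}$ with $J$ the standard symplectic matrix and $k$ large. For odd $n$, use this matrix in the first $n-1$ coordinates and interchange $\alpha_n$ with $m_n$. Then $\mu(\bg)_{nn}=1$, and $\det\mu(\bg)$ is a monic polynomial in $k$.
\item Each standard monomial of $\ext(\Lambda\oplus\Lambda)$ is of the form $\pm x_L$. Hence \emph{every} class in $\KK_*(A_\Theta,A_{\Theta'})$ is a finite sum of classes of operators \eqref{eq:DS}.
\end{enumerate}
\end{remark}

\section{Kronecker flows and the modular group}

Let $\theta$ be irrational. Take $\Lambda=\Z v\oplus\Z u$ with $\Theta(v,u)=\theta$, and put $V=U_v$ and $U=U_u$, so that $VU=\e(\theta)UV$. The reflection $u\mapsto-u$ identifies $A_\theta^o$ with $A_\theta$. Under this identification, and for one of the two orientations of $\Lambda_\R$, the class $\Delta_\Theta$ is Connes' class $\Delta_\theta$ as defined in \cite[\S2]{DE}.

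We thus work on $\Lambda\oplus\Lambda$ with the form $\Theta\oplus\Theta$ and the ordered basis $v_1,u_1,v_2,u_2$. For $g=\mat{a&b\\c&d}\in\GL_2(\Z)$, put $\nu=\det g$ and
\begin{equation}\label{eq:xg}
x_g=b+a\,v_1u_1-d\,v_2u_2-c\,v_1u_1v_2u_2+\nu\,v_1u_2+u_1v_2,
\end{equation}
where products are wedge products. The trace of $x_g$ is $\mu(g)$. For the identity matrix we have $x_1=(v_1-v_2)(u_1+u_2)$, which is $\pm\delta$ after the reflection. So $\hD_\theta=\epsilon x_1$ for a sign $\epsilon$.

For $\mu(g)\neq0$, the module $\cL_g$ of \cite[\S3]{DE} is a completion of $C_c(Z_g)$, where
\[
Z_g=\bigl\{(r_1,r_2,t_1,t_2)\in\R^2\times\T^2:\ g(t_1+r_1\theta,\,r_1)=(t_2+r_2\theta,\,r_2)\text{ in }\T^2\bigr\}.
\]
The generator $V_j$ of the $j$-th tensor factor acts by multiplication by $\e(t_j)$. The generator $U_j$ acts by the substitution $(r_j,t_j)\mapsto(r_j-1,t_j+\theta)$. The trace of the inner product is the $L^2$ inner product for a Haar measure on the group $Z_g$. So the inner product is given by \eqref{eq:inner}.

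\begin{lemma}\label{lem:kronecker}
For every $g\in\GL_2(\Z)$ there is a Lagrangian $L$ with $x_L=\pm x_g$. If $\mu(g)\neq0$, then $\cL_g\cong\cH_L$ for a suitable choice of $R$, and $[\cL_g]=\sgn\mu(g)\cdot x_g$.
\end{lemma}

\begin{proof}
\emph{Case $c=0$.} Let $P$ be spanned by $p_1=av_1-v_2$ and $p_2=u_1+du_2$, and let $\omega(p_1,p_2)=-b$. Then $x_L=\pm(p_1p_2+b)=\pm x_g$ and $\beta(p_1,p_2)=\mu(g)$.

The group $Z_g$ has coordinates $(t_1,r_1,k)\in\T\times\R\times\Z$, with
\[
r_2=dr_1+k,\qquad t_2=at_1+\mu(g)r_1-k\theta.
\]
Consider the functions that are supported on $k=0$ and depend only on $r_1$. On this subspace, $V_1^aV_2^{-1}$ acts by $\e(-\mu(g)r_1)$, and $U_1U_2^d$ acts by $r_1\mapsto r_1-1$. This is the Schr\"odinger representation for $\beta$. The images of the subspace under the operators $V_1^jU_2^l$ are mutually orthogonal and span a dense subspace. Since $v_1,u_2$ span a complement to $P$, we get $\cL_g\cong\cH_L$.

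\emph{Case $c\neq0$.} Let $P=\Lambda\oplus\Lambda$. In the basis $v_1,u_1,v_2,u_2$, set
\[
\omega_{12}=-\frac dc,\quad\omega_{34}=\frac ac,\quad\omega_{14}=\frac1c,\quad\omega_{23}=\frac\nu c,\quad\omega_{13}=\omega_{24}=0.
\]
For every alternating form $\Xi$, direct expansion gives
\[
-c\Pf(\Xi-\omega)=b+a\,\Xi_{12}-d\,\Xi_{34}-c\Pf\Xi+\nu\,\Xi_{14}+\Xi_{23}=\langle\exp\Xi,x_g\rangle.
\]
The Pfaffians of the even principal submatrices of $\Xi$ are linearly independent polynomials. By Lemma~\ref{lem:spinor}, $x_L$ is therefore a rational multiple of $x_g$. Both vectors are indivisible, so $x_L=\pm x_g$.

The group $Z_g$ has coordinates $(r_1,r_2,k)\in\R^2\times\Z/c$, with
\[
t_1=-\Bigl(\theta+\frac dc\Bigr)r_1+\frac{r_2}c-\frac kc,
\qquad
t_2=-\frac\nu c\,r_1+\Bigl(\frac ac-\theta\Bigr)r_2-\frac{ak}c.
\]
In these coordinates, $U_1$ substitutes $(r_1-1,r_2,k+d)$ and $U_2$ substitutes $(r_1,r_2-1,k-1)$. So each generator is the tensor product of a Weyl operator on $L^2(\R^2)$ and a unitary on $R=\ell^2(\Z/c)$. The symplectic pairing of the Weyl parts of $V_i$ and $U_j$ is minus the coefficient of $r_j$ in $t_i$. These numbers are the entries of $\beta=\Theta\oplus\Theta-\omega$. The finite parts therefore satisfy the commutation relations for $\omega$. They act irreducibly, since those of $V_1$ and $U_2$ are the clock and shift matrices. Hence $\cL_g\cong\cH_L$.

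In both cases $[\cL_g]=\pm x_g$ by Proposition~\ref{prop:class}. The sign is $\sgn\mu(g)$, because $\cL_g$ has positive trace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
Put $p=v\wedge u\in\K_0(A_\theta)$. Using \eqref{eq:UCT}, let $\tau_g\in\KK_0(A_\theta,A_\theta)$ be the class that acts by
\[
1\mapsto a-cp,\qquad-p\mapsto b-dp,\qquad v\mapsto v,\qquad u\mapsto\nu u.
\]
Its matrix on $\K_0$ in the basis $(1,-p)$ is $g$, and its matrix on $\K_1$ is $\mathrm{diag}(1,\det g)$. So $g\mapsto\tau_g$ is an injective homomorphism.

Since $x_1=p\otimes1-1\otimes p+v\otimes u+u\otimes v$, comparison with \eqref{eq:xg} shows that $x_g=(1\otimes\tau_g)_*x_1$. Hence $\Delta_\theta\cup x_g=\epsilon\tau_g$ by \eqref{eq:natural}. By Lemma~\ref{lem:kronecker} and Theorem~\ref{thm:product}, every $\tau_g$ is represented by an operator \eqref{eq:DS}, even when $\mu(g)=0$. When $\mu(g)\ne0$, we obtain
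\[
\Delta_\theta\cup[\cL_g]=\epsilon\,\sgn\mu(g)\cdot\tau_g.
\]

It remains to find $\epsilon$. Let $g_b=\mat{1&b\\0&1}$. By \cite[\S\S4--5]{DE}, the $b$-twists form a one-parameter group, and $\Delta_\theta\cup[\cL_{g_b}]$ is the $b$-twist for $b>0$. Taking $b=1,2$ gives $(\epsilon\tau_{g_1})^2=\epsilon\tau_{g_2}$, so $\epsilon=1$. It follows that $\tau_{g_b}$ is the $b$-twist for all $b\in\Z$, and that $\hD_\theta=x_1=(1\otimes\tau_{g^{-1}})_*x_g$.
\end{proof}

\begin{remark}
The sign in Theorem~\ref{thm:modular} is necessary. Since $\mu(g_{\pm1})=\pm1$, the product of $\Delta_\theta\cup[\cL_{g_1}]$ and $\Delta_\theta\cup[\cL_{g_{-1}}]$ is $-1$. So $g\mapsto\Delta_\theta\cup[\cL_g]$ is not itself multiplicative. This agrees with the factor $1/b$ in \cite[Theorem 5.1]{DE}.
\end{remark}

\section{A spectral unit for isometric actions}

For a separable C*-algebra $B$ with an action of $\Lambda=\Z^n$, let $J_\Theta(B)=B\rtimes_\Theta\Lambda$. It is the closed span of the elements $bU_m$, where the $U_m$ multiply as in $A_\Theta$ and implement the action. By the universal property of $\KK^\Lambda$ \cite{Meyer}, $J_\Theta$ extends to a functor $\KK^\Lambda\to\KK$. For $\Theta=0$ this is Kasparov's descent. We use minimal tensor products with diagonal actions.

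We need four morphisms. The first is the inclusion
\[
\iota_{B,C}\colon J_{\Theta+\Theta'}(B\otimes C)\to J_\Theta(B)\otimes J_{\Theta'}(C),\qquad(b\otimes c)U_m\mapsto bU_m\otimes cU_m.
\]
Completing the target with respect to the conditional expectation onto the image gives the module $\ell^2(\Lambda)\otimes J_{\Theta+\Theta'}(B\otimes C)$. Its $k$-th summand is spanned by the monomials $bU_m\otimes cU_{m'}$ with $m-m'=k$. Left multiplication and the operator $2\pi\gamma(k)$ define the second morphism,
\[
\varepsilon_{B,C}\in\KK_n\bigl(J_\Theta(B)\otimes J_{\Theta'}(C),\,J_{\Theta+\Theta'}(B\otimes C)\bigr).
\]
The third is the class $\eta\in\K_n(C^*(\Lambda))$ of the cycle $(E,D)$ of Section~\ref{sec:lag} for $P=\Lambda$ and $\omega=\Theta=0$. The fourth is the trivial representation $\mathsf t\colon C^*(\Lambda)\to\C$.

Both $\iota$ and $\varepsilon$ are natural for equivariant $*$-homomorphisms. Every class in $\KK^\Lambda_0$ is a composite of such homomorphisms and of inverses of those that are $\KK^\Lambda$-equivalences \cite{Meyer}. So $\iota$ and $\varepsilon$ are natural for $\KK^\Lambda_0$ and, by suspension, natural up to sign for $\KK^\Lambda_1$.

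The next argument is the one by which Frobenius monoidal functors preserve duals \cite{DP}.

\begin{theorem}\label{thm:descent}
Suppose that $\Delta_0\in\KK^\Lambda_d(B\otimes C,\C)$ and $\hD_0\in\KK^\Lambda_d(\C,C\otimes B)$ satisfy the zig-zag equations in $\KK^\Lambda$. Then, for a suitable sign,
\[
\Delta=\varepsilon_{B,C}\cdot J_0(\Delta_0)\cdot\mathsf t
\qquad\text{and}\qquad
\hD=\pm\,\eta\cdot J_0(\hD_0)\cdot\iota_{C,B}
\]
define a duality of dimension $n+d$ between $J_\Theta(B)$ and $J_{-\Theta}(C)$.
\end{theorem}

\begin{proof}
We use three identities:
\begin{align}
(1\otimes\iota_{C,B})\cdot(\varepsilon_{B,C}\otimes1)&=\varepsilon_{B,C\otimes B}\cdot\iota_{B\otimes C,B},\label{eq:F1}\\
(1\otimes\eta)\cdot\varepsilon_{B,\C}&=\pm1_{J_\Theta(B)},\label{eq:F2}\\
\iota_{\C,B}\cdot(\mathsf t\otimes1)&=1_{J_\Theta(B)}.\label{eq:F3}
\end{align}
The last one holds for the homomorphisms themselves.

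For \eqref{eq:F1}, grade the monomials of $J_\Theta(B)\otimes J_{-\Theta}(C)\otimes J_\Theta(B)$ by $(m_1,m_2,m_3)\in\Lambda^3$. The source algebra is spanned by those with $m_2=m_3$, and the target algebra by those with $m_1=m_2$. On both sides of \eqref{eq:F1}, the module is the direct sum over $k\in\Lambda$ of $U_k\otimes1\otimes1$ times the target algebra. On both sides, the source acts by left multiplication and the operator is $2\pi\gamma(k)$. So the two cycles are equal.

For \eqref{eq:F2}, the vectors $(1\otimes\xi)\otimes\iota_{B,\C}(a)$, with $\xi\in C_c^\infty(\R^n)$ and $a\in J_\Theta(B)$, identify the product module with $L^2(\R^n)\otimes J_\Theta(B)\otimes\Cl(\R^{2n})$. Since
\[
(bU_m\otimes1)\,\iota_{B,\C}(a)=(1\otimes U_{-m})\,\iota_{B,\C}(bU_ma),
\]
the element $bU_m$ acts as $\lambda_{-m}\otimes bU_m$. The element $1\otimes U_m$ translates by $m$ and has degree $k=-m$. Hence the verification of (K1) and (K2) in Theorem~\ref{thm:product} applies to the Bott--Dirac operator $D-2\pi\gamma(y)$, and this operator represents the product. The homotopy $\lambda_{-tm}\otimes bU_m$ gives \eqref{eq:F2}, as in Proposition~\ref{prop:zigzag}.

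Now apply \eqref{eq:F1}, and then the naturality of $\varepsilon$ and $\iota$:
\begin{align*}
\Delta\cup\hD
&=\pm(1\otimes\eta)\cdot(1\otimes J_0\hD_0)\cdot\varepsilon_{B,C\otimes B}\cdot\iota_{B\otimes C,B}\cdot(J_0\Delta_0\otimes1)\cdot(\mathsf t\otimes1)\\
&=\pm(1\otimes\eta)\cdot\varepsilon_{B,\C}\cdot J_\Theta\bigl((1\otimes\hD_0)\cdot(\Delta_0\otimes1)\bigr)\cdot\iota_{\C,B}\cdot(\mathsf t\otimes1).
\end{align*}
This equals $\pm1$ by \eqref{eq:F2}, \eqref{eq:F3} and the hypothesis, and we choose the sign of $\hD$ to make it $1$. The second zig-zag equation follows by exchanging $(B,\Theta)$ with $(C,-\Theta)$. Indeed, the flip preserves $\iota$, and it changes $\varepsilon$ only by $k\mapsto-k$, hence by a sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossed}]
Let $G$ be the compact group, and choose a $G$-invariant metric and spin$^c$-connection. By Kasparov's duality theorem \cite[\S4]{Kasparov}, $C(M)$ is self-dual in $\KK^G$. The co-unit is the Dirac cycle $(L^2(M,\mathsf S),D_M)$, with $C(M\times M)$ acting through the diagonal. The unit is the Thom cycle $(\mathcal T,\sigma)$. Here $\mathcal T$ consists of the $C_0$ spinor fields on an invariant tubular neighbourhood of the diagonal, identified with $TM$, and $\sigma$ is Clifford multiplication by the normal vector. Restrict these classes to $\Lambda$ and apply Theorem~\ref{thm:descent}.

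It remains to represent the two products. We claim that the co-unit is represented by
\begin{equation}\label{eq:crossed-counit}
\Bigl(\ell^2(\Lambda)\otimes\Cl(\R^n)\,\hat\otimes\,L^2(M,\mathsf S),\ \ 2\pi\gamma(k)\,\hat\otimes\,1+1\,\hat\otimes\,D_M\Bigr),
\end{equation}
and the unit, suitably oriented, by
\begin{equation}\label{eq:crossed-unit}
\iota_*\Bigl(E\,\hat\otimes_{C^*(\Lambda)}(\mathcal T\rtimes\Lambda),\ \ D\,\hat\otimes\,1+1\,\hat\otimes\,\sigma\Bigr).
\end{equation}
These are the tensor product modules of the factors. The operator $1\hat\otimes\sigma$ is well defined because $\sigma$ is invariant, and so commutes with $C^*(\Lambda)$.

In each case the two summands anticommute, and the product of their resolvents is compact. As for external products \cite{BJ}, their sum is self-adjoint and regular with compact resolvent, and (K2) holds. In \eqref{eq:crossed-counit}, smooth monomials shift $k$ by a fixed amount and have bounded commutators with $D_M$. This gives both the commutator condition and (K1). In \eqref{eq:crossed-unit}, the operator in (K1) is the creation operator $T_{D\xi}$. Kucerovsky's criterion therefore proves the claim.
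\end{proof}

For $M=\T$ and $n=1$, the cycle \eqref{eq:crossed-counit} is Connes' cycle for $A_\theta$, up to orientation. For $n=1$ and general $M$, the existence of a self-duality is the result of \cite{RRS} mentioned in the introduction.

\begin{thebibliography}{99}

\bibitem{AB} P.~Antweiler and J.~Block, \emph{A noncommutative Grauert theorem and Fourier--Mukai duality for generalized complex tori}, arXiv:2610.01945.

\bibitem{AS} A.~Astashkevich and A.~Schwarz, \emph{Projective modules over non-commutative tori: classification of modules with constant curvature connection}, arXiv:math/9904139.

\bibitem{BJ} S.~Baaj and P.~Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les C*-modules hilbertiens}, C. R. Acad. Sci. Paris \textbf{296} (1983), 875--878.

\bibitem{BES} N.~Butler, H.~Emerson and T.~Schulz, \emph{Zeta functions and topology of Heisenberg cycles for linear ergodic flows}, arXiv:2008.09701.

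\bibitem{Connes} A.~Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{DP} B.~Day and C.~Pastro, \emph{Note on Frobenius monoidal functors}, New York J. Math. \textbf{14} (2008), 733--742.

\bibitem{DGL} R.~J.~Deeley, M.~Goffeng and L.~Lorenzo, \emph{Finite-summability in the noncommutative geometry of crossed products}, arXiv:2611.19583.

\bibitem{DE} A.~Duwenig and H.~Emerson, \emph{Transversals, duality, and irrational rotation}, Trans. Amer. Math. Soc. Ser. B \textbf{7} (2020), 254--289. References are to the June 2019 version, arXiv:1906.00079.

\bibitem{Ebert} J.~Ebert, \emph{Elliptic regularity for Dirac operators on families of noncompact manifolds}, arXiv:1608.01699.

\bibitem{EEK} S.~Echterhoff, H.~Emerson and H.~J.~Kim, \emph{KK-theoretic duality for proper twisted actions}, Math. Ann. \textbf{340} (2008), 839--873.

\bibitem{Elliott} G.~A.~Elliott, \emph{On the K-theory of the C*-algebra generated by a projective representation of a torsion-free discrete abelian group}, in: Operator Algebras and Group Representations, Vol.~I, Pitman, 1984, 157--184.

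\bibitem{EH} H.~Emerson and D.~Hudson, \emph{Baum--Connes and the Fourier--Mukai transform}, arXiv:2001.06124.

\bibitem{Kasparov} G.~G.~Kasparov, \emph{Equivariant KK-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{Kucerovsky} D.~Kucerovsky, \emph{The KK-product of unbounded modules}, K-Theory \textbf{11} (1997), 17--34.

\bibitem{Meyer} R.~Meyer, \emph{Equivariant Kasparov theory and generalized homomorphisms}, K-Theory \textbf{21} (2000), 201--228.

\bibitem{MF} A.~S.~Mishchenko and A.~T.~Fomenko, \emph{The index of elliptic operators over C*-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 831--859.

\bibitem{NP} S.~Nishikawa and V.~Proietti, \emph{Groups with Spanier--Whitehead duality}, arXiv:1908.03749.

\bibitem{RRS} A.~Rennie, D.~Robertson and A.~Sims, \emph{Poincar\'e duality for Cuntz--Pimsner algebras of bimodules}, arXiv:1804.08114.

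\bibitem{Rieffel} M.~A.~Rieffel, \emph{Projective modules over higher-dimensional non-commutative tori}, Canad. J. Math. \textbf{40} (1988), 257--338.

\bibitem{RS} M.~A.~Rieffel and A.~Schwarz, \emph{Morita equivalence of multidimensional noncommutative tori}, Internat. J. Math. \textbf{10} (1999), 289--299.

\bibitem{RoS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\bibitem{Schwarz} A.~Schwarz, \emph{Morita equivalence and duality}, Nuclear Phys. B \textbf{534} (1998), 720--738.

\end{thebibliography}

\end{document}
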